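\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}
\newcommand{\sep}{\operatorname{sep}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\title{Linear separable index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how many separable permutations are needed to factor a pattern-avoiding permutation. We prove the following:
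\begin{itemize}
\item A permutation avoiding a pattern of size $k$ is a product of $O(k)$ separable permutations.
\item For almost every pattern of size $k$, some permutation avoiding it needs $\Omega(k)$ factors. This closes the gap between the bounds $\Omega(k^{1/4-\varepsilon})$ and $2^{2^{O(k)}}$ of Bonnet, Bourneuf, Geniet, and Thomass\'e.
\item The largest number of factors needed by a permutation of twin-width at most $d$ is $\Theta(d)$.
\item If a permutation has a factorisation of length $m$, one of length $2^{O(m)}$ can be found in polynomial time.
\end{itemize}
\end{abstract}

\section{Introduction}

A permutation is \emph{separable} if it avoids the patterns $2413$ and $3142$. Equivalently, its permutation graph is a cograph. Separable permutations are those of twin-width $0$, and a class of permutations has bounded twin-width exactly when it avoids some pattern \cite{GM,tww1}. Bonnet, Bourneuf, Geniet, and Thomass\'e \cite{BBGT} found a third description of these classes. The \emph{separable index} $\sep(\sigma)$ of a permutation $\sigma$ is the least $m$ such that $\sigma$ is a product of $m$ separable permutations. They proved that a class avoids some pattern if and only if its separable index is bounded. Among the consequences is a single class of permutations from which every class of bounded twin-width can be obtained by a first-order transduction.

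This paper is about the number of factors. We view a permutation as two linear orders on one set, namely the two lines of its permutation diagram. A factorisation is then a sequence of orders leading from the first line to the second, in which consecutive orders form a separable permutation. The task is to construct good intermediate orders.

We take our method from the work of Ahn, Jacob, K\"ohler, Paul, Reinald, and Wiederrecht \cite{tww-one} on graphs of twin-width at most $1$. To show that these are permutation graphs, they read a contraction sequence backwards and build two orders, so that each contracted set is an interval of one of them. The two ends of a red edge form a single interval in one order and two intervals in the other. We show that a hierarchy in which one interval corresponds to at most two costs only two separable factors. We also show that stacking such hierarchies is, in a precise sense, the only way to factor certain permutations.

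\paragraph*{Previous results on the separable index}

The upper bound of \cite{BBGT} for a pattern of size $k$ is $2^{2^{O(k)}}$. It comes from an induction on almost mixed minors, using the delayed decompositions of \cite{PS,BT}. Each step of this induction multiplies the number of factors, and the number of steps is exponential in $k$.

The lower bound of \cite{BBGT} is obtained by counting. There are $2^{O(mn)}$ products of $m$ separable permutations of size $n$. Together with the growth rates found by Fox \cite{Fox}, this shows that almost all patterns of size $k$ require $\Omega(k^{1/4-\varepsilon})$ factors. The authors of \cite{BBGT} point out the gap between the two bounds, and ask whether the truth is polynomial in $k$. They leave even a single-exponential bound open. They also derive an FPT approximation of the separable index with a triple-exponential guarantee.

\paragraph*{Our results}

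We show that the truth is linear.

\begin{theorem}\label{thm:upper}
A permutation avoiding a pattern of size $k$ has separable index $O(k)$. A permutation of twin-width at most $d\ge1$ has separable index $O(d)$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For all but a $2^{-\Omega(k)}$ fraction of the patterns $\pi$ of size $k$, some permutation avoiding $\pi$ has separable index at least $\lfloor k/20\rfloor-1$. For every $d\ge3$, some permutation of twin-width at most $d$ has separable index at least $\lfloor (d-1)/2\rfloor$.
\end{theorem}

Counting cannot prove Theorem~\ref{thm:lower}. For almost all patterns of size $k$, the class avoiding the pattern has growth rate at most $2^{k^{2/3+o(1)}}$ \cite{CK,Cibulka}. In particular, the separable index of a class is not bounded by a constant times the logarithm of its growth rate.

Both proofs use one structure, which we call a \emph{tower}. Each set in a hierarchy gives binary addresses to its elements. When we pass to a smaller set, the first position at which two addresses differ can only decrease. For the upper bound, we show that each bit of the addresses costs a constant number of factors. We then construct addresses of length $O(k)$, although the twin-width need not be polynomial in $k$. For the lower bound, Ramsey's theorem turns a factorisation of length $m$ into addresses of length $m$. A recursive construction shows that one additional interval is enough to defeat one additional bit.

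Several ingredients have earlier sources. The two lemmas of Section~\ref{sec:biorders}, and the idea of passing through a third order, appear in \cite{BBGT}. The greedy division in Lemma~\ref{lem:third} is that of Guillemot and Marx \cite{GM}. Claim~\ref{cl:heavy} is a pigeonhole argument in the manner of \cite{MT,Fox}. Our shortening of addresses resembles the renaming of nodes in Piterman's compact Safra trees \cite{Piterman}. Towers resemble cascade decompositions of automata, for which Maler and Pnueli \cite{MP} proved an exponential lower bound on the number of states. Making many copies of a structure homogeneous is a standard step in the study of linear layouts, see for instance \cite{DEHMW}.

\paragraph*{Perspectives}

We have not optimised the constants. The permutations in Theorem~\ref{thm:lower} are very large, because they come from repeated applications of Ramsey's theorem. It would be interesting to know whether exponential size is enough.

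Some patterns are much easier than the typical one: for the decreasing pattern, $O(\log k)$ factors suffice \cite{BBGT}. We do not know which patterns require linearly many factors. The complexity of computing the separable index, also raised in \cite{BBGT}, remains open. Corollary~\ref{cor:algo} gives a single-exponential approximation in polynomial time.

\paragraph*{Organisation}

Section~\ref{sec:prelim} fixes the terminology and collects basic facts. Section~\ref{sec:orders} builds intermediate orders from division sequences and from towers. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\section{Preliminaries}\label{sec:prelim}

All sets are finite, all orders are linear, and logarithms are in base $2$. If $a$ assigns binary words of equal length to the elements of a set, we call $a(x)$ the \emph{address} of $x$. We write $d(x,y)$ for the first position at which $a(x)$ and $a(y)$ differ, and put $d(x,y)=\infty$ if they are equal. A subscript on $a$ carries over to $d$.

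\subsection{Biorders and separable permutations}\label{sec:biorders}

A \emph{biorder} $(X,<,\prec)$ is a set with two orders. We identify it with the permutation that sends the rank of each element in $<$ to its rank in $\prec$. Its \emph{patterns} are its restrictions to subsets of $X$. An \emph{interval of $\prec$} is a set of consecutive elements of $X$. For $Z\subseteq X$, an \emph{interval of $(Z,\prec)$} only has to be consecutive within $Z$. The \emph{runs} of $Z$ for $\prec$ are the maximal intervals of $\prec$ contained in $Z$.

A \emph{tree} on $X$ is a family of nonempty subsets of $X$, called \emph{nodes}, that includes $X$ and all singletons, and in which any two nodes are nested or disjoint. The \emph{children} of a node are the maximal nodes properly contained in it. The \emph{arity} of a tree is the largest number of children of a node, and a tree is \emph{binary} if its arity is at most $2$. A tree is \emph{compatible} with an order if all its nodes are intervals. The order then induces an order on the children of each node.

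A biorder is separable if and only if some binary tree is compatible with both of its orders \cite{BBL}. We write $\sep(<,\prec)$ for the least $m$ such that there are orders ${<}={<_0},{<_1},\dots,{<_m}={\prec}$ with every $(X,<_{i-1},<_i)$ separable. This is the separable index of the permutation. It is a metric on the orders of $X$, and it does not increase when we pass to a pattern.

\begin{lemma}\label{lem:subst}
Let $\cS$ be a tree compatible with $<$ and $\prec$. If, at every node, the two induced orders on the children are at distance at most $m$, then $\sep(<,\prec)\le m$.
\end{lemma}

\begin{proof}
At each node choose a sequence of exactly $m$ steps, repeating an order if necessary. Let $<_i$ be the order compatible with $\cS$ that uses the $i$th order at every node. Refine $\cS$ at every node by a binary tree witnessing that the $i$th step is separable. The result is a binary tree compatible with $<_{i-1}$ and $<_i$.
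\end{proof}

We say that $\prec$ is a \emph{riffle} of $<$ if $X$ is a disjoint union $X_0\cup X_1$, where $X_0$ precedes $X_1$ in $\prec$, and the two orders agree on $X_0$ and on $X_1$.

\begin{lemma}\label{lem:riffle}
If $\prec$ is a riffle of $<$, then $\sep(<,\prec)\le2$. Any two orders on at most $2^h$ elements are at distance at most $2h$.
\end{lemma}

\begin{proof}
Let $<_1$ list $X_0$ in the reverse of $<$, followed by $X_1$ according to $<$. Every initial segment of $<$ is an interval of $<_1$, so $(X,<,<_1)$ is separable. The order $\prec$ is obtained from $<_1$ by reversing the interval $X_0$, which is also a separable step.

For the second statement, use a riffle to bring the first half of $\prec$ to the front. Then apply induction to both halves, and combine the results with Lemma~\ref{lem:subst}.
\end{proof}

\subsection{Grids and twin-width}

A \emph{contraction sequence} of a biorder starts with the partition into singletons and merges two parts at a time until one part remains. Two parts are joined by a \emph{red edge} if, in at least one of the orders, neither entirely precedes the other. The \emph{twin-width} is the least $d$ for which some contraction sequence has at most $d$ red edges at every part at every step. It does not increase when we pass to a pattern.

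A \emph{$g$-grid} consists of $g^2$ elements $p_{ij}$, for $1\le i,j\le g$, such that $p_{ij}<p_{i'j'}$ whenever $i<i'$, and $p_{ij}\prec p_{i'j'}$ whenever $j<j'$. Fixing $i$ gives a \emph{grid-column}, and fixing $j$ gives a \emph{grid-row}. The following is essentially in \cite{GM}.

\begin{observation}\label{obs:grid}
A permutation avoiding a pattern of size $k$ has no $k$-grid. A permutation of twin-width at most $d$ has no $(2d+5)$-grid.
\end{observation}

\begin{proof}
In a $k$-grid, the elements $p_{i,\pi(i)}$ form the pattern $\pi$.

Now consider a contraction sequence of a $(2d+5)$-grid. Call a part small if it lies within two consecutive grid-columns and within two consecutive grid-rows. Let $Z$ be the first part that is not small. By symmetry, some grid-column lies entirely between two elements of $Z$ in $<$. Since $Z$ is the union of two small parts, it contains at most four elements of this grid-column. Every other part contains at most two. Hence $Z$ has at least $d+1$ red edges.
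\end{proof}

The \emph{run-width} of $(X,<,\prec)$ is the least $w$ such that some binary tree compatible with $<$ has all its nodes consisting of at most $w$ runs for $\prec$. Restricting the tree shows that run-width does not increase when we pass to a pattern.

\begin{observation}\label{obs:run-tww}
A biorder of run-width at most $w$ has twin-width at most $2w-1$.
\end{observation}

\begin{proof}
Process the tree from the leaves upwards, keeping each maximal processed node partitioned into its runs. To process a node, merge parts inside it that are consecutive in $\prec$ until only its runs remain. All parts are intervals of $\prec$, and disjoint nodes are disjoint intervals of $<$. Thus red edges only occur inside one node, which contains at most $2w$ parts.
\end{proof}

We use the Marcus--Tardos theorem with the constant obtained by Fox.

\begin{theorem}[Marcus and Tardos \cite{MT}, Fox \cite{Fox}]\label{thm:MT}
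Let $c_g=3g\,2^{8g}$. Suppose that a $0$--$1$ matrix with at most $n$ rows and at most $n$ columns has more than $c_gn$ ones. Then there are $g$ disjoint intervals of rows and $g$ disjoint intervals of columns such that each of the $g^2$ resulting blocks contains a one.
\end{theorem}

\section{Intermediate orders}\label{sec:orders}

This section gives two constructions of intermediate orders. Both read a hierarchy from its coarsest level downwards, and make all of its sets intervals. The first reduces our problem to biorders of bounded run-width.

\begin{lemma}\label{lem:third}
If $(X,<,\prec)$ has no $g$-grid, then there is an order $\lhd$ such that both $(X,<,\lhd)$ and $(X,\prec,\lhd)$ have run-width at most $3c_g$ and no $(2g+2)$-grid.
\end{lemma}

\begin{proof}
A \emph{division} consists of a partition of $X$ into intervals of $<$, called columns, and a partition into intervals of $\prec$, called rows. A \emph{cell} is a nonempty intersection of a row and a column. Start with singletons. Repeatedly merge two consecutive rows or two consecutive columns, subject to every row and column containing at most $3c_g$ cells. Merging columns never increases the number of cells in a row, and conversely.

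Suppose that no merge is possible, and that the larger of the numbers of rows and columns is $n\ge2$. By symmetry there are $n$ columns. They include at least $n/3$ disjoint consecutive pairs, and each pair meets more than $3c_g$ rows. There are therefore more than $c_gn$ cells, and Theorem~\ref{thm:MT} yields a $g$-grid. Hence the process ends with a single cell.

Read the sequence backwards, so that each step splits a row or a column. For distinct $x$ and $y$, consider the first step that puts them in different cells. Let $\lhd$ compare them as $<$ does if this step splits a column, and as $\prec$ does otherwise. The cells of all the divisions form a binary tree, and we have ordered the two children of each node. So $\lhd$ is an order in which every cell is an interval. The columns form a binary tree compatible with $<$, and each column is a union of at most $3c_g$ cells. This bounds the run-width of $(X,<,\lhd)$.

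Suppose that $(X,<,\lhd)$ has a $(2g+2)$-grid. Take the first division in which no column meets both the first and the last grid-column. In the preceding division, one column contains the $2g$ inner grid-columns, and this column has just been split. The split cuts through at most one grid-column. Hence one of the two new columns contains $g$ entire grid-columns.

Keep the elements of these grid-columns that lie in grid-rows $1,3,\dots,2g-1$. Let $x\lhd y$ be two of them, from different grid-rows. A cell containing both would contain an entire grid-row, because cells are intervals of $\lhd$. This is impossible in the chosen division. Thus $x$ and $y$ lie in the same column but in different cells. They were first separated by splitting a row, so $x\prec y$. The elements we kept form a $g$-grid of $(X,<,\prec)$, a contradiction.

The argument for $(X,\prec,\lhd)$ is symmetric.
\end{proof}

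The second construction gives a whole sequence of orders.

\begin{definition}
Let $\cS$ be a tree on $X$ and let $\prec$ be an order. A \emph{tower of height $D$} for $(\cS,\prec)$ consists of maps $a_S\colon S\to\{0,1\}^D$, one for each $S\in\cS$, such that:
\begin{enumerate}
\item[(T1)] $a_S$ is non-decreasing from $(S,\prec)$ to the lexicographic order;
\item[(T2)] the elements of $S$ with any given address form an interval of $\prec$;
\item[(T3)] $d_{S'}(x,y)\le d_S(x,y)$ whenever $x,y\in S'\subseteq S$.
\end{enumerate}
\end{definition}

Fix a tower, and an order $<$ compatible with $\cS$. For $0\le\tau\le D$, the \emph{$\tau$-lanes} of a node $S$ are the classes of its elements whose addresses agree in the first $\tau$ bits. By (T1), they are intervals of $(S,\prec)$. By (T3), each $\tau$-lane of a node lies in a $\tau$-lane of its parent.

We define an order $<_\tau$ lexicographically. To compare two elements, start at the node $X$. At the current node, compare their $\tau$-lanes using $\prec$. If these coincide, compare the children containing them using $<$. If these also coincide, move to that child and repeat.

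Every $\tau$-lane of $S$ is an interval of $<_\tau$, and so is its intersection with a child of $S$. If $R$ is the smallest node containing $x$ and $y$, then $<_\tau$ compares them as $<$ does when they share a $\tau$-lane of $R$, and as $\prec$ does otherwise. In particular, ${<_0}={<}$.

\begin{lemma}\label{lem:step}
For $1\le\tau\le D$, we have $\sep(<_{\tau-1},<_\tau)\le2$.
\end{lemma}

\begin{proof}
Call the $(\tau-1)$-lanes \emph{coarse} and the $\tau$-lanes \emph{fine}. Each coarse lane of a node is the union of one or two of its fine lanes. A coarse lane $A$ of $S$ is \emph{fresh at $S$} if $S=X$, or if $A$ lies in a single fine lane of the parent of $S$. Let $\cL$ consist of $X$, the singletons, and all sets that are fresh at some node. This is a tree compatible with $<_{\tau-1}$.

It is also compatible with $<_\tau$. Indeed, suppose that $A$ is fresh at $S\ne X$, and lies in the fine lane $B$ of the parent. Then $B\cap S$ is an interval of $<_\tau$, inside which the fine lanes of $S$ appear in the order $\prec$. The fine lanes making up $A$ are consecutive there. The case $S=X$ is the same, with $X$ in place of $B\cap S$.

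By Lemmas~\ref{lem:subst} and~\ref{lem:riffle}, it suffices to show that $<_\tau$ is a riffle of $<_{\tau-1}$ on the children of each node of $\cL$. If $X$ is not a coarse lane, its children are the coarse lanes of $X$, and both orders list them according to $\prec$.

Any other node $A$ of $\cL$ with $|A|\ge2$ is fresh at some node. Choose a minimal such node $S$. Let $A_0$ and $A_1$ be the fine lanes of $S$ in $A$, in the order $<_\tau$, where $A_1$ may be empty. A child of $A$ in $\cL$ is a singleton or is fresh at a node properly contained in $S$. In either case it lies in $A_0$ or in $A_1$.

It remains to show that if $x,y\in A_i$ are compared differently by the two orders, then they lie in the same child of $A$. Let $R$ be the smallest node of $\cS$ containing them. They share a coarse lane of $R$ but not a fine lane of $R$, while they share a fine lane of $S$. So there is a node $S'$ with $R\subseteq S'\subsetneq S$ such that they share a fine lane $B$ of the parent of $S'$, but not a fine lane of $S'$.

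The coarse lane $A'$ of $S'$ containing $x$ and $y$ is the union of the fine lane of $x$ and the fine lane of $y$. Both lie in $B$, so $A'$ is fresh at $S'$. We have $A'\subseteq A$, and $A'\ne A$ by the minimality of $S$. Hence $x$ and $y$ lie in the same child of $A$.
\end{proof}

\begin{corollary}\label{cor:tower}
Let $\cS$ be a tree of arity at most $N$ that is compatible with $<$. If $(\cS,\prec)$ has a tower of height $D$, then $\sep(<,\prec)\le4D+2\lceil\log N\rceil$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:step} gives $\sep(<,<_D)\le2D$. The $D$-lanes of all nodes, together with $X$, form a tree compatible with $<_D$. By (T2), this tree is also compatible with $\prec$.

Its arity is at most $N2^D$. Indeed, if $S$ is a minimal node of which $A$ is a $D$-lane, then the children of $A$ are $D$-lanes of children of $S$. If $X$ is not a $D$-lane, it has at most $2^D$ children. Lemmas~\ref{lem:subst} and~\ref{lem:riffle} now give $\sep(<_D,\prec)\le2D+2\lceil\log N\rceil$.
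\end{proof}

\section{Factorisations of linear length}\label{sec:upper}

The run-width provided by Lemma~\ref{lem:third} is exponential in $g$, so we can only afford to pay its logarithm. Addresses of logarithmic length are enough to tell apart the runs of one node. The difficulty is that (T3) forces a child to retain the distinctions made by its parent. We choose the children so that each element inherits fewer than $2g$ bits.

\begin{lemma}\label{lem:main}
If $(X,<,\prec)$ has run-width at most $w$ and no $g$-grid, then $\sep(<,\prec)=O(g+\log w)$.
\end{lemma}

\begin{proof}
Let $\cT$ be a binary tree witnessing the run-width. A \emph{piece} is a set $A\setminus B$, where $A$ is a node of $\cT$, and $B$ is either empty or a node properly contained in $A$. A piece has at most two runs for $<$ and at most $2w$ runs for $\prec$. Put
\[
h=\lceil\log(2w)\rceil,\qquad D=2g+h,\qquad N=4g\,4^D .
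\]
We construct a tree $\cS$ of arity at most $N$ whose nodes are pieces, together with a tower of height $D$ for $(\cS,\prec)$. We work from the root downwards, starting with the address $0^D$ for all elements of $X$.

Let $Z=A\setminus B$ be a node with $|Z|\ge2$ whose addresses are already defined. For $x\in Z$ and $I\subseteq Z$, let
\[
\br(x,I)=\{d_Z(x,y):y\in I\}\setminus\{\infty\}.
\]
Call $I$ \emph{heavy} if $|\br(x,I)|\ge g$ for some $x\in Z$, and \emph{light} otherwise. Subsets of light sets are light.

\begin{claim}\label{cl:heavy}
Every family of pairwise disjoint heavy intervals of $(Z,<)$ has fewer than $g4^D$ members.
\end{claim}

\begin{subproof}
For each heavy interval $I$, choose a witness $x$ and record the pair $(a_Z(x),\br(x,I))$. There are at most $4^D$ possible pairs. Among $g4^D$ intervals, some $g$ have the same pair, and we may use the same witness $x$ for them. Choose $g$ positions $\tau$ in their common set $\br(x,I)$. By (T1), the sets $\{y\in Z:d_Z(x,y)=\tau\}$ are disjoint intervals of $(Z,\prec)$. Each of them meets each of the $g$ intervals, which gives a $g$-grid.
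\end{subproof}

\begin{claim}\label{cl:pieces}
The set $Z$ has a partition into at least $2$ and at most $N$ pieces, such that $|\br(x,Z')|<2g$ for every piece $Z'$ of the partition and every $x\in Z'$.
\end{claim}

\begin{subproof}
Scan $Z$ in the order $<$ and cut it into blocks, ending a block as soon as it becomes heavy or $Z$ is exhausted. Let $M$ be the set of last elements of the blocks. By Claim~\ref{cl:heavy}, $1\le|M|\le g4^D$. Every interval of $(Z,<)$ that avoids $M$ is light.

Let $\cM$ consist of the singletons $\{x\}$ for $x\in M$, together with $B$ if it is nonempty. The nodes of $\cT$ that lie in $A$ and contain a member of $\cM$ form a subtree whose leaves are the members of $\cM$. Whenever a node has two children in this subtree, delete the edges to both children. This leaves at most $2|M|+1$ paths.

For a path with top node $K^+$ and bottom node $K$, take the set $K^+\setminus K$. Each bottom node is either a member of $\cM$ or the union of two top nodes. So these sets, together with the members of $\cM$, partition $A$. The nonempty sets $K^+\setminus K$ and the singletons from $M$ therefore partition $Z$ into at most $3|M|+1\le N$ pieces. There are at least two, because $M\ne\varnothing$ and $|Z|\ge2$.

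Each $K^+\setminus K$ is the union of at most two intervals of $(Z,<)$ that avoid $M$. These are light, which gives the required bound. For a singleton the bound is immediate.
\end{subproof}

We take the pieces of Claim~\ref{cl:pieces} as the children of $Z$. For a child $Z'$ and $x\in Z'$, define $a_{Z'}(x)$ as follows. First write the bits of $a_Z(x)$ at the positions in $\br(x,Z')$, in order. Then write the index of the run of $Z'$ for $\prec$ that contains $x$, using $h$ bits and numbering the runs increasingly from $0$. Finally, append zeros until the length is $D$.

We check the conditions for $x,y\in Z'$. Suppose first that $d_Z(x,y)=\tau$ is finite. Then $\br(x,Z')$ and $\br(y,Z')$ contain the same positions below $\tau$, and both contain $\tau$. Thus the new addresses first differ at the bit copied from position $\tau$. This bit is now at a position at most $\tau$, and the comparison has the same outcome as before.

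If $d_Z(x,y)=\infty$, the copied bits coincide, and the new addresses are compared by the indices of the runs. This proves (T1) and (T3). The elements with a given new address form an interval of $(Z',\prec)$ inside a single run, which proves (T2). The construction of $\cS$ and of the tower is complete.

Let $<^*$ be any order compatible with $\cS$. Corollary~\ref{cor:tower} gives $\sep(<^*,\prec)\le4D+2\lceil\log N\rceil$. Moreover, $(\cS,<)$ has a tower of height $1$: give address $0$ to the first run of each piece for $<$, and address $1$ to the second. Hence $\sep(<^*,<)\le4+2\lceil\log N\rceil$. Since $\log N=O(D)$, the triangle inequality gives $\sep(<,\prec)=O(D)$.
\end{proof}

\begin{theorem}\label{thm:grid}
A permutation with no $g$-grid has separable index $O(g)$.
\end{theorem}

\begin{proof}
Take the order $\lhd$ of Lemma~\ref{lem:third}. Since $\log(3c_g)=O(g)$, Lemma~\ref{lem:main} bounds both $\sep(<,\lhd)$ and $\sep(\prec,\lhd)$ by $O(g)$.
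\end{proof}

Theorem~\ref{thm:upper} follows from Theorem~\ref{thm:grid} and Observation~\ref{obs:grid}. The proof also gives an algorithm.

\begin{corollary}\label{cor:algo}
There is a polynomial-time algorithm that factors any permutation $\sigma$ into $O(6^{\sep(\sigma)})$ separable permutations.
\end{corollary}

\begin{proof}
Let $\sigma$ have size $n$ and separable index $m$. There are at most $6^g$ separable permutations of size $g$, as they are counted by the Schr\"oder numbers. If $\sigma$ has a $g$-grid, it contains every pattern of size $g$. Then $g!\le6^{mg}$, and so $g\le e\,6^m$.

For a given $g\le n+1$, our construction consists of greedy procedures and of recursions on trees with $O(n)$ nodes, using addresses of length $O(g)$. It thus runs in polynomial time. It either gets stuck in Lemma~\ref{lem:third} or produces a factorisation. Try every $g\le n+1$ and return the shortest factorisation found. The least $g$ for which $\sigma$ has no $g$-grid gives the stated bound.
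\end{proof}

\section{Permutations of large separable index}\label{sec:lower}

We now prove that the separable index can be linear in the run-width.

\begin{theorem}\label{thm:run}
For every $m\ge0$, there is a permutation of run-width at most $m+2$ and separable index greater than $m$.
\end{theorem}

We first describe a hierarchy whose sets are divided into few lanes, but which admits no addresses of length $m$. We then turn it into a permutation whose factorisations would provide such addresses.

Define words of balanced brackets by
\[
W_0=\langle\,\rangle,\qquad W_r=\langle\,\underbrace{W_{r-1}\cdots W_{r-1}}_{r\text{ times}}\,\rangle .
\]
Fix $m$. Let $\Pi$ be the set of matching pairs of brackets in $W_m$, and let $\Omega=\{0,1\}^\Pi$. A \emph{state} consists of a time $t$, with $0\le t\le|W_m|$, and a choice of a bit for each pair closed within the first $t$ letters. A state \emph{extends} another if its time is at least as large and it keeps all the earlier choices. Thus a state has one \emph{successor} if the next letter opens a pair, and two if it closes one. A state at time $|W_m|$ is \emph{final}. Let $\Omega_v$ be the set of elements of $\Omega$ that agree with the choices of the state $v$.

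Let $q_1,\dots,q_j$ be the pairs that are open at $v$, from outermost to innermost. We partition $\Omega_v$ into $j+1\le m+2$ \emph{lanes}, in the following order:
\begin{align*}
L_v(q_i)&=\{x\in\Omega_v:x(q_1)=\dots=x(q_{i-1})=1,\ x(q_i)=0\}\qquad(1\le i\le j),\\
A_v&=\{x\in\Omega_v:x(q_1)=\dots=x(q_j)=1\}.
\end{align*}
We call $A_v$ the \emph{active lane}. Opening a pair $q$ splits the active lane into $L(q)$ and a new active lane. Closing $q$ keeps one of these two lanes as the active lane: $L(q)$ if the chosen bit is $0$, and the current active lane if it is $1$. At a final state, $A_v=\Omega_v$ is a singleton.

A \emph{partial tower of height $r$} on a collection of states gives each of its states $v$ a set $U_v\subseteq\Omega_v$ and a map $a_v\colon U_v\to\{0,1\}^r$, such that:
\begin{enumerate}
\item[(P1)] elements of $U_v$ with the same address lie in the same lane of $v$;
\item[(P2)] if $v'$ extends $v$, then $U_{v'}\subseteq U_v$, and $d_{v'}(x,y)\le d_v(x,y)$ for all $x,y\in U_{v'}$.
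\end{enumerate}
Unlike in Section~\ref{sec:orders}, the addresses need not respect any order.

\begin{lemma}\label{lem:game}
Consider a copy of $W_r$ in the recursive definition of $W_m$, starting at time $t_0$ and ending at time $t_1$. Let $v_0$ be a state at time $t_0$. Suppose that a partial tower of height $r$ is given on the states that extend $v_0$ and have time at most $t_1$. Then some state $v_1$ at time $t_1$ extends $v_0$ and satisfies $U_{v_1}\cap A_{v_1}=\varnothing$.
\end{lemma}

\begin{proof}
We use induction on $r$. Let $q$ be the outer pair of this copy of $W_r$. Consider a state $u$ extending $v_0$ at which $q$ is open. For $x\in U_u\setminus L_u(q)$, put
\[
\delta_u(x)=\max\{d_u(x,y):y\in U_u\cap L_u(q)\},
\]
where the maximum of the empty set is $0$. By (P1), $\delta_u(x)\le r$. By (P2), $\delta_u(x)$ cannot increase when $u$ is extended, as long as it remains defined.

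\begin{claim}\label{cl:descent}
For each $i=r,r-1,\dots,0$, there is a state $u_i$ extending $v_0$, reached after opening $q$ and reading $r-i$ copies of $W_{r-1}$, such that $\delta_{u_i}(x)\le i$ for all $x\in U_{u_i}\cap A_{u_i}$.
\end{claim}

\begin{subproof}
Let $u_r$ be the successor of $v_0$. Suppose that $u_i$ is defined, with $i\ge1$. For each state $u$ that extends $u_i$ within the next copy of $W_{r-1}$, let
\[
U'_u=\{x\in U_u\cap A_{u_i}:\delta_u(x)=i\}.
\]
If $u'$ extends $u$ and $x\in U'_{u'}$, then $i=\delta_{u'}(x)\le\delta_u(x)\le\delta_{u_i}(x)\le i$. Hence $U'_{u'}\subseteq U'_u$.

Suppose that $x,x'\in U'_u$ have addresses that agree in the first $i-1$ bits. Choose $y\in U_u\cap L_u(q)$ with $d_u(x,y)=i$. The address of $x'$ agrees with that of $y$ in the first $i-1$ bits. Since $\delta_u(x')=i$, it differs from it in bit $i$. Thus the addresses of $x$ and $x'$ also agree in bit $i$.

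So $d_u$ never takes the value $i$ on $U'_u$. Deleting bit $i$ from all addresses leaves the values of $d_u$ below $i$ unchanged, and lowers the finite values above $i$ by one. This preserves (P1) and (P2), and gives a partial tower of height $r-1$ with sets $U'_u$.

By induction on $r$, there is a state $u_{i-1}$ extending $u_i$ at the end of this copy of $W_{r-1}$, with $U'_{u_{i-1}}\cap A_{u_{i-1}}=\varnothing$. The same pairs are open at $u_i$ and $u_{i-1}$, so $A_{u_{i-1}}\subseteq A_{u_i}$. Every $x\in U_{u_{i-1}}\cap A_{u_{i-1}}$ therefore has $\delta_{u_{i-1}}(x)\le i$ and $\delta_{u_{i-1}}(x)\ne i$.
\end{subproof}

The letter following $u_0$ closes $q$. If $U_{u_0}\cap A_{u_0}=\varnothing$, choose the bit $1$. Otherwise some $x$ has $\delta_{u_0}(x)=0$, which means that $U_{u_0}\cap L_{u_0}(q)=\varnothing$, and we choose the bit $0$. In both cases the resulting state $v_1$ is as required. When $r=0$, the claim needs no inductive call, so this also proves the base case.
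\end{proof}

The next lemma extracts one bit of an address from one separable step. Let $Q$ be a set with four disjoint copies, and write $x_i$ for the $i$th copy of $x\in Q$. An order $<$ on their union is \emph{homogeneous} if there is a map $\alpha\colon Q^2\to\{0,1\}$ such that, for all $i<j$, we have $x_i<y_j$ exactly when $\alpha(x,y)=1$. We say that $x$ and $y$ are \emph{interleaved} if $\alpha(x,y)=\alpha(y,x)$.

\begin{lemma}\label{lem:interleave}
For a homogeneous order, the following hold.
\begin{enumerate}
\item[(i)] Interleaving is an equivalence relation. If $x$ and $y$ are interleaved, then $y_2$ lies between $x_1$ and $x_3$.
\item[(ii)] The classes of this relation form intervals within the second copy of $Q$.
\item[(iii)] If two homogeneous orders form a separable biorder, then each class of the first meets at most two classes of the second.
\end{enumerate}
\end{lemma}

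\begin{proof}
(i) Reflexivity and symmetry are immediate. If $\alpha(x,y)=\alpha(y,x)=1$, then $x_1<y_2<x_3$ and $y_1<x_2<y_3$, so $\alpha(x,x)=\alpha(y,y)=1$. The case of value $0$ is the same with the order reversed. Now let $y$ be interleaved with both $x$ and $z$, and say $\alpha(y,y)=1$. Then $x_1<y_2<z_3$ and $z_1<y_2<x_3$, so $x$ and $z$ are interleaved. Note also that $\alpha$ is constant on the pairs from any one class.

(ii) Suppose that $x$ and $y$ are not interleaved, say $\alpha(x,y)=1$ and $\alpha(y,x)=0$. Then $x_i<y_j$ for all $i\ne j$. As $x_2$ lies between $x_1$ and $x_3$, we also have $x_2<y_2$. So, for elements of different classes, the comparison in the second copy equals the comparison between any two distinct copies.

Now let $x_2<z_2<y_2$, where $x$ and $y$ are in one class and $z$ is in another. Then $x_1<z_2<y_3$ and $x_3<z_2<y_1$. These give $\alpha(x,y)=1$ and $\alpha(y,x)=0$, a contradiction.

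(iii) Let the orders be $<$ and $\prec$. Suppose that $x,y,z$ are interleaved for $<$, and lie in three different classes for $\prec$. Name them so that $x_2\prec y_2\prec z_2$. By the proof of (ii), $x_i\prec y_j\prec z_l$ whenever $i,j,l$ are distinct.

If $y_1\prec y_4$, the ranks of $(y_1,z_2,x_3,y_4)$ in $\prec$ are $2413$. Otherwise, the ranks of $(y_1,x_2,z_3,y_4)$ are $3142$. Since $\alpha$ for $<$ is constant on $\{x,y,z\}^2$, both sequences are monotone in $<$. The patterns $2413$ and $3142$ are reverses of each other, so the biorder is not separable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:run}]
A \emph{laned biorder} is a biorder $(X,<,\prec)$ with a partition of $X$ into consecutive intervals of $\prec$, possibly empty, called lanes. Let $B$ and $B'$ have the same number of lanes. Their \emph{concatenation} $BB'$ is defined on their disjoint union, and induces the given orders on each of them. In $<$, all of $B$ precedes all of $B'$. The $i$th lane of $BB'$ consists of the $i$th lane of $B$ followed by the $i$th lane of $B'$. We write $B^N$ for the concatenation of $N$ copies of $B$.

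For each state $v$, we define a laned biorder $B_v$ with as many lanes as $v$. If $v$ is final, $B_v$ is a single element. Otherwise we first define a laned biorder $Q_v$.
\begin{itemize}
\item If the next letter opens a pair and the successor is $v'$, then $Q_v$ is $B_{v'}$ with its last two lanes merged.
\item If the next letter closes a pair, let $v'$ and $v''$ be the successors with bits $0$ and $1$. Add an empty lane to $B_{v'}$ after its last lane, and add an empty lane to $B_{v''}$ just before its last lane. Then $Q_v$ is the concatenation of the two results.
\end{itemize}
We put $B_v=Q_v^{N_v}$, where $N_v$ is chosen below in terms of $m$ and $|Q_v|$. Let $\sigma=(X,<,\prec)$ be the biorder $B_v$ of the state at time $0$.

Each element of $B_v$ is a copy of the single element of some final state, and thus corresponds to some $x\in\Omega_v$. By induction, the index of its lane in $B_v$ is the index of the lane of $x$ in $\Omega_v$.

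\begin{claim}
The run-width of $\sigma$ is at most $m+2$.
\end{claim}

\begin{subproof}
We maintain a binary tree compatible with $<$ in which each node is a union of at most $m+2$ intervals of $\prec$, each contained in a lane. Merging consecutive lanes and adding empty lanes preserve this property. For a concatenation, join the two trees under a new root. An interval contained in a lane remains one, and the new root is the union of its at most $m+2$ lanes.
\end{subproof}

Suppose for a contradiction that there are orders ${<}={<_0},\dots,{<_m}={\prec}$ on $X$ in which consecutive orders form separable biorders. Going through the states in order of time, we select a copy of each $B_v$ in $X$, starting with $X$ itself. For each non-final state $v$, we also select one copy $\widehat Q_v$ of $Q_v$ inside the selected copy of $B_v$, and define addresses $a_v\colon\widehat Q_v\to\{0,1\}^m$. The selected copy of $B_{v'}$, for a successor $v'$, is the one contained in $\widehat Q_v$.

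Consider the $N_v$ copies of $Q_v$, listed in the order $<$. If $v$ is the successor of a state $u$, colour each copy by the addresses $a_u$ of its elements. This uses at most $2^{m|Q_v|}$ colours. Colour each pair of copies by all the comparisons between their elements in $<_0,\dots,<_m$. This uses at most $2^{(m+1)|Q_v|^2}$ colours. By the pigeonhole principle and Ramsey's theorem, a large enough $N_v$ guarantees four copies such that:
\begin{itemize}
\item corresponding elements have the same address $a_u$, if $u$ exists;
\item all the orders $<_0,\dots,<_m$ are homogeneous on these copies.
\end{itemize}
Let $\widehat Q_v$ be the second of the four. Let $\sim_{v,\tau}$ be the interleaving relation of $<_\tau$, viewed on $\widehat Q_v$.

The relation $\sim_{v,0}$ has a single class, since $<_0$ lists the copies one after another. Elements of different lanes are not related by $\sim_{v,m}$, since $<_m$ lists the lanes one after another. By Lemma~\ref{lem:interleave}(iii), each class of $\sim_{v,\tau-1}$ meets at most two classes of $\sim_{v,\tau}$. Let bit $\tau$ of $a_v$ record which of these two contains the element. By induction on $\tau$,
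\begin{equation}\label{eq:address}
d_v(x,y)>\tau\quad\Longleftrightarrow\quad x\sim_{v,j}y\ \text{ for all } j\le\tau .
\end{equation}
In particular, elements with the same address lie in the same lane.

\begin{claim}\label{cl:mono}
If a non-final state $v$ is a successor of $u$, then $d_v(x,y)\le d_u(x,y)$ for all $x,y\in\widehat Q_v$.
\end{claim}

\begin{subproof}
By \eqref{eq:address}, it suffices to show that $x\sim_{v,\tau}y$ implies $x\sim_{u,\tau}y$. Let $x_1$ and $x_3$ be the copies of $x$ in the first and third of the four copies chosen at $v$. They lie in $\widehat Q_u$ and have the same address $a_u$ as $x$. So they belong to the class of $x$ for $\sim_{u,\tau}$. By Lemma~\ref{lem:interleave}(i), $y$ lies between them in $<_\tau$. By Lemma~\ref{lem:interleave}(ii), this class is an interval of $(\widehat Q_u,<_\tau)$, so it contains $y$.
\end{subproof}

Represent each $x\in\Omega$ by the selected element of its final state. This element lies in $\widehat Q_v$ for every non-final state $v$ with $x\in\Omega_v$. We can therefore regard $a_v$ as a map on $\Omega_v$. At a final state, give the single element any address.

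With $U_v=\Omega_v$, we obtain a partial tower of height $m$ on all states. Property (P1) follows from \eqref{eq:address}, and (P2) follows from Claim~\ref{cl:mono}. Lemma~\ref{lem:game}, applied to the whole word $W_m$, gives a final state $v$ with $\Omega_v\cap A_v=\varnothing$. This is impossible, as $A_v=\Omega_v$ is a singleton.
\end{proof}

It remains to compare run-width with twin-width and with pattern avoidance.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For the statement on twin-width, apply Theorem~\ref{thm:run} with $m=\lfloor(d+1)/2\rfloor-2$. By Observation~\ref{obs:run-tww}, the resulting permutation has twin-width at most $2m+3\le d$. Its separable index is at least $m+1=\lfloor(d-1)/2\rfloor$.

For the statement on patterns, we may assume $k\ge40$. Put $w=\lfloor k/20\rfloor$. Theorem~\ref{thm:run} gives a permutation of run-width at most $w$ and separable index at least $w-1$. It avoids every pattern of run-width greater than $w$. It thus suffices to show that a uniformly random pattern $\pi$ of size $k$ has run-width at most $w$ with probability $2^{-\Omega(k)}$.

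Every binary tree on $k$ elements has a node of size between $k/3$ and $2k/3$. So if $\pi$ has run-width at most $w$, some interval of its first order has size $a\in[k/3,2k/3]$ and at most $w$ runs for its second order. There are at most $k^2$ such intervals to consider. For each of them, its set of ranks in the second order is a uniformly random $a$-element subset of $\{1,\dots,k\}$.

Let $H$ denote the binary entropy function. The number of subsets with at most $w$ runs is
\[
\sum_{j\le w}\binom{k+1}{2j}\le2^{H(1/10)(k+1)}\le2^{0.47(k+1)},
\]
whereas $\binom ka\ge2^{H(1/3)k}/(k+1)\ge2^{0.91k}/(k+1)$. The probability in question is therefore at most $k^2(k+1)2^{0.47-0.44k}=2^{-\Omega(k)}$.
\end{proof}

\end{document}
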